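\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Rate}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\dotp}[2]{\langle #1,#2\rangle}

\title{\bf A Short Proof of Minimax Optimality over Sobolev Spaces\\
for Regression with Laplacian Eigenmaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
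Green, Balakrishnan and Tibshirani proved that least squares on the first
eigenvectors of a neighborhood graph Laplacian (PCR-LE) estimates a function of
Sobolev smoothness $s$ in dimension $d$ at the minimax rate $n^{-2s/(2s+d)}$. We
give a short, self-contained proof. It bounds the bias by induction on $s$,
applying the graph Laplacian just once at each step, and always to a nonrandom
function. Powers of the graph Laplacian, higher-order V-statistics and the
continuum Laplacian do not appear. Apart from counting points in cells, the only
probabilistic estimates needed for the bias are one mean and one variance. The
same tools give the optimal estimation rate on a smooth manifold for every integer
$s$, and the optimal testing rate whenever $d<4s$. The original analysis required
$s\le 3$ for the first of these conclusions and $d\le4$ for the second.
\end{abstract}

\section{Introduction}

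Principal Components Regression with Laplacian Eigenmaps (PCR-LE) turns
observations $(X_1,Y_1),\ldots,(X_n,Y_n)$ into an estimate of a regression
function $f_0$ in three steps.
\begin{enumerate}
\item It builds a graph by joining design points at distance at most $\eps$.
\item It finds the eigenvectors $v_1,\ldots,v_K$ of the graph Laplacian $L_n$
that have the smallest eigenvalues. These are the features of \citet{belkin}.
\item It projects the response vector onto the span of these eigenvectors.
\end{enumerate}
The main result of \citet{gbt}, whom we call GBT, is that this estimate has
in-sample squared error of order $n^{-2s/(2s+d)}$ over a Sobolev ball of any
integer order $s$, on a Lipschitz domain of any dimension $d$, with unknown design
density. This is the minimax rate \citep{stone}. The result is their Theorem~1
when $s=1$ and their Theorem~3 when $s\ge2$.\footnote{Our references to
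statements of GBT are to the preprint of November 2021.}

\paragraph{Where the difficulty lies.}
The variance of a projection of rank $K$ is $K/n$. The theorem is therefore about
the bias $\Pi f_0$, where $\Pi$ projects onto the discarded eigenvectors. GBT
start from
\begin{equation}\label{eq:old}
\|\Pi f_0\|_n^2\le \dotp{L_n^sf_0}{f_0}_n/\lambda_{K+1}^s .
\end{equation}
The numerator is a V-statistic of order $s+1$. They control its terms with
repeated indices, expand the iterates of a non-local Laplacian in powers of $\eps$
around the iterates of a differential operator, estimate a boundary layer, and
assemble the pieces separately for odd and even $s$. The denominator is handled by
an earlier comparison of graph and continuum eigenvalues \citep{gbt21}, followed by
Weyl's law.

\subsection{Main contributions}

\paragraph{A short proof of the estimation theorem.}
Let $L_P$ be the population version of $L_n$, obtained by replacing the average
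over design points with an integral. In place of \eqref{eq:old} we use
\begin{equation}\label{eq:key}
\|\Pi g\|_n\le\frac{\|\Pi L_ng\|_n}{\lambda_{K+1}}
\le\frac1{\lambda_{K+1}}\Bigl(\|\Pi L_Pg\|_n
 +\bigl\|L_ng-\tfrac{n-1}{n}L_Pg\bigr\|_n\Bigr).
\end{equation}
Keeping the projection on the right is what makes this useful. The first term is
again a bias, that of a nonrandom function with two fewer derivatives, so an
induction hypothesis applies to it. The second term is the fluctuation of an
average of conditionally independent variables. The sampling error is thus
discarded as soon as it appears, and $L_n$ never acts on it.

The supporting estimates are also short. A single identity for difference
quotients shows that $L_P$ costs two derivatives. A combination of translates moves
$f_0$ away from the boundary before the induction starts. A comparison with a grid
bounds $\lambda_{K+1}$ from below. Appendices~\ref{app:eig}--\ref{app:est} contain
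the whole proof, and use no result of GBT or of other work on random graphs.

\paragraph{Two extensions.}
The induction does not need to know what $L_P$ converges to. On a manifold it is
therefore unaffected by the discrepancy between Euclidean and geodesic distance,
which limited GBT to $s\le3$. For testing, the induction is not needed at all. The
first-order bias bound and an interpolation inequality give the optimal rate for
all $d<4s$. This includes the range $4<d<4s$, where GBT obtained a slower rate and
suspected that the test was suboptimal.

\subsection{Related work}

\paragraph{Other analyses of PCR-LE.}
\citet{shi} extend the estimation theorem to weighted graph Laplacians, by
generalizing the lemmas of GBT. The closest argument to ours is that of
\citet{rosa}. They treat H\"older functions of any order on a manifold without
boundary, for the random walk Laplacian, and obtain the minimax rate up to
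logarithmic factors. They too avoid \eqref{eq:old}, and the idea of combining the
regularity of a population Laplacian with the deviation of one application of the
graph Laplacian from its mean is already present in their work. They use it to
construct an approximation by means of the graph heat semigroup, and then truncate
that approximation spectrally. Inequality \eqref{eq:key} needs no such
construction and loses no logarithm.

\paragraph{Other related work.}
Several of our devices are classical. Bounding the approximation error of a
function by that of its derivative is the usual way to prove Jackson's theorem for
higher smoothness \citep{devore}. Binomial combinations of translates are standard
in the study of moduli of smoothness \citep{johnen}. Geometric graphs have been
compared with grids by \citet{luxburg} and \citet{padilla}, among others. Much
finer information on graph eigenvalues than we need is given by \citet{burago} and
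\citet{calder}. The passage from a bias bound to a risk bound is routine, and is
the same as in GBT.

\paragraph{Roadmap.}
Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:main} states the
theorems for Euclidean domains and the estimates behind them.
Section~\ref{sec:manifold} treats manifolds, and Section~\ref{sec:disc} lists some
open points. Proofs are in the appendix.

\paragraph{Notation.}
A function is identified with the vector of its values at the design points when
the context requires it. We write $\dotp{u}{v}_n=n^{-1}\sum_iu_iv_i$, with norm
$\|\cdot\|_n$, and $\|g\|_P^2=\int g^2\,dP$. Positive constants $c,C,C_1,\ldots$
depend only on $\X$, $p$, $\eta$ and $s$, all defined below. They never depend on
$f_0$, $M$, $n$, $K$, $\eps$ or $\delta$, and $c,C$ may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Nonparametric regression over Sobolev spaces}

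The design points $X_1,\ldots,X_n$, $n\ge3$, are drawn independently from a
distribution $P$ on $\X$. The responses are $Y_i=f_0(X_i)+w_i$, where the $w_i$
are independent $N(0,1)$ variables, independent of the design.

\begin{definition}[Flat Euclidean model]\label{mod:flat}
The set $\X\subset\R^d$ is bounded, open and connected. Its boundary is Lipschitz:
near each boundary point, after a rigid motion, $\X$ coincides with
$\{x_d>\gamma(x_1,\ldots,x_{d-1})\}$ for a Lipschitz function $\gamma$. The
distribution $P$ has a Lebesgue density with $0<p_{\min}\le p\le p_{\max}<\infty$
on $\X$.
\end{definition}

\begin{definition}[Manifold model]\label{mod:man}
The set $\X$ is a compact connected $C^\infty$ submanifold of $\R^d$, without
boundary and of dimension $m$. The distribution $P$ has a density with
$0<p_{\min}\le p\le p_{\max}<\infty$ with respect to the volume measure.
\end{definition}

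For an integer $s\ge0$, $H^s(\X)$ is the Sobolev space with norm
$\|f\|_{H^s}^2=\sum_{|\alpha|\le s}\|\partial^\alpha f\|_{L^2}^2$, which is
equivalent to the norm used by GBT. On a manifold it is defined through a fixed
finite atlas and partition of unity. The space $H_0^s(\X)$ is the closure of
$C_c^\infty(\X)$ in $H^s(\X)$. We write $H^s(\X;M)$ and $H_0^s(\X;M)$ for the balls
of radius $M$. The condition $p\in C^k(\X)$ means that the derivatives of $p$ up to
order $k$ are continuous and bounded.

\subsection{The PCR-LE estimator and test}

We make one standing assumption on the kernel. It is implied by each of the kernel
assumptions of GBT.
\begin{enumerate}[label=(K\arabic*)]
\item The function $\eta:[0,\infty)\to[0,\infty)$ is nonincreasing, vanishes on
$(1,\infty)$, and has $\eta(1/2)>0$.
\end{enumerate}
Put $W_{ij}=\eta(\|X_i-X_j\|/\eps)$. The graph Laplacian and its quadratic form are
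\[
(L_nu)_i=\frac1{n\eps^{d+2}}\sum_{j=1}^nW_{ij}(u_i-u_j),\qquad
\dotp{L_nu}{u}_n=\frac1{2n^2\eps^{d+2}}\sum_{i,j=1}^nW_{ij}(u_i-u_j)^2,
\]
with $m$ in place of $d$ in the manifold model. Let
$\lambda_1\le\cdots\le\lambda_n$ be the eigenvalues of $L_n$, and let
$v_1,\ldots,v_n$ be corresponding orthonormal eigenvectors, chosen as measurable
functions of the design. Let $\Pi$ be the orthogonal projection onto
$\mathrm{span}\{v_{K+1},\ldots,v_n\}$. With ${\bf Y}=(Y_1,\ldots,Y_n)$, the PCR-LE
estimator and the PCR-LE test of $f_0=0$ at level $a$ are
\[
\wh f=(I-\Pi){\bf Y},\qquad
\varphi={\bf 1}\bigl\{n\|\wh f\|_n^2\ge K+\sqrt{2K/a}\bigr\}.
\]

\section{Minimax Optimality of PCR-LE}\label{sec:main}

Model~\ref{mod:flat} is in force throughout this section.

\subsection{Estimation with PCR-LE}

The tuning parameters range over a set that contains the one allowed by GBT.
\begin{enumerate}[label=(P\arabic*)]
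\item\label{P1} The number of eigenvectors is
$K=\min\{\lfloor(M^2n)^{d/(2s+d)}\rfloor\vee1,\,n\}$. For some $C_0\ge1$,
\begin{equation}\label{eq:radius}
C_0(\log n/n)^{1/d}\le\eps\le K^{-1/d}.
\end{equation}
If $s\ge2$, then also $\eps\ge(M^2n)^{-1/(2(s-1)+d)}$.
\end{enumerate}
Define
\[
\Rate=M^2(M^2n)^{-2s/(2s+d)},\qquad
\kappa=\begin{cases}1,&s=1,\\ 1+\bigl(n\eps^{2(s-1)+d}\bigr)^{-1},&s\ge2.\end{cases}
\]
Under \ref{P1} we always have $\kappa\le1+M^2$.

\begin{theorem}\label{thm:est}
Let $s=1$ and $f_0\in H^1(\X;M)$, or let $s\ge2$, $f_0\in H_0^s(\X;M)$ and
$p\in C^{s-1}(\X)$. Choose $K$ and $\eps$ according to \ref{P1}. For each
$\delta\in(0,1)$, with probability at least
$1-\delta-Cn\exp(-cn\eps^d)-\exp(-K)$,
\begin{equation}\label{eq:est}
\|\wh f-f_0\|_n^2\le C\max\Bigl\{\frac{\kappa}{\delta}\,(\Rate\wedge1),\ \frac1n\Bigr\}.
\end{equation}
\end{theorem}

This is the estimation theorem of GBT. Two details of the statement deserve
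comment.
\begin{itemize}
\item \emph{Dependence on $M$.} Their Theorem~1 has constants free of $M$, and so
does the case $s=1$ above. Their Theorem~3 asks for constants free of $f_0$, which
follows from $\kappa\le1+M^2$. Their discussion also claims optimal dependence on
$M$. Their proof of this passes through their Proposition~4, which assumes
$\eps\ge Cn^{-1/(2(s-1)+d)}$. That assumption says exactly that $\kappa$ is
bounded, so \eqref{eq:est} is uniform in $M$ wherever their argument applies.
Under \ref{P1} alone, the factor $\kappa$ cannot be deleted
(Appendix~\ref{app:ex}).
\item \emph{Truncation at one.} The bound printed by GBT can be read with
$(\Rate/\delta)\wedge1$ in place of $(\Rate\wedge1)/\delta$. Their proof gives the
latter, and the former is false in general (Appendix~\ref{app:ex}).
\end{itemize}

\subsection{Testing with PCR-LE}

Testing calls for more eigenvectors, but not for any further restriction on the
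radius.
\begin{enumerate}[label=(P\arabic*),start=2]
\item\label{P2} The number of eigenvectors is
$K=\min\{\lfloor(M^2n)^{2d/(4s+d)}\rfloor\vee1,\,n\}$, and \eqref{eq:radius} holds
with a sufficiently large constant $C_0$.
\end{enumerate}

\begin{theorem}\label{thm:test}
Let $a,b\in(0,1)$ and $d<4s$, and choose $K$ and $\eps$ according to \ref{P2}. The
test $\varphi$ has level $a$. There is an $N$, depending only on $b,\X,p,\eta,s$,
such that for $n\ge N$ its Type II error is at most $b$ at every
$f_0\in H^s(\X;M)$ with
\begin{equation}\label{eq:test}
\|f_0\|_P^2\ge C\bigl(a^{-1/2}+b^{-s}\bigr)
\max\Bigl\{M^2(M^2n)^{-4s/(4s+d)},\ \frac1n\Bigr\}.
\end{equation}
\end{theorem}

For fixed $M$, condition \ref{P2} can be met for all large $n$, and
\eqref{eq:test} is the minimax testing rate \citep{ingster}. No boundary condition
on $f_0$ or smoothness of $p$ is assumed. If $f_0$ and $p$ do satisfy the
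hypotheses of Theorem~\ref{thm:est}, then $b^{-s}$ may be replaced by $\kappa/b$.

\subsection{Analysis of PCR-LE}\label{sec:analysis}

Here $n^{-1/d}\le\eps\le1$ and $1\le K<n$ are arbitrary, and
\[
h:=\max\{\eps,K^{-1/d}\}\le1 .
\]
Four estimates feed into \eqref{eq:key}.

\paragraph{Graph eigenvalues.}
The first estimate bounds the prefactor.

\begin{proposition}\label{prop:eig}
There are a constant $A$ and an event $\G$, determined by the design, such that
$\Pbb(\G^c)\le Cn\exp(-cn\eps^d)$ and, if $K\ge A$, then
$\lambda_{K+1}\ge ch^{-2}$ on $\G$.
\end{proposition}

\paragraph{One application of the graph Laplacian.}
The second estimate compares $L_n$ with the non-local Laplacian
\[
L_Pg(x):=\frac1{\eps^{d+2}}\int_\X\bigl(g(x)-g(y)\bigr)\,
\eta\Bigl(\frac{\|x-y\|}\eps\Bigr)\,dP(y),\qquad x\in\X .
\]

\begin{proposition}\label{prop:var}
For every $g\in H^1(\X)$,
\[
\E\dotp{L_ng}{g}_n\le C\|g\|_{H^1}^2,\qquad
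\E\bigl\|L_ng-\tfrac{n-1}nL_Pg\bigr\|_n^2\le\frac{C\|g\|_{H^1}^2}{n\eps^{d+2}} .
\]
\end{proposition}

\paragraph{Regularity and the boundary.}
Let $\X_t=\{x\in\X:\mathrm{dist}(x,\partial\X)>t\}$, and let $\F_r$ consist of the
functions in $H^r(\X)$ that vanish outside a compact subset of $\X_{r\eps}$. The
third estimate lets the induction run inside these classes, and the fourth lets it
start there.

\begin{proposition}\label{prop:reg}
Let $2\le r\le s$ and $p\in C^{s-1}(\X)$. If $g\in\F_r$, then $L_Pg\in\F_{r-2}$ and
$\|L_Pg\|_{H^{r-2}}\le C\|g\|_{H^r}$.
\end{proposition}

\begin{proposition}\label{prop:bdry}
For each $f\in H_0^s(\X)$ there is a $g\in\F_s$ with $\|g\|_{H^s}\le C\|f\|_{H^s}$
and $\|f-g\|_{L^2}\le C\eps^s\|f\|_{H^s}$.
\end{proposition}

\paragraph{The bias.}
We measure bias by the seminorm
\[
\beta(g):=\bigl(\E\bigl[{\bf 1}_\G\,\|\Pi g\|_n^2\bigr]\bigr)^{1/2}
\le\|g\|_P\le C\|g\|_{L^2}.
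\]
Taking root mean squares in \eqref{eq:key}, and using Propositions~\ref{prop:eig}
and~\ref{prop:var}, gives for $K\ge A$ and $g\in H^1(\X)$ the recursion
\begin{equation}\label{eq:rec}
\beta(g)\le Ch^2\beta(L_Pg)+C\zeta\|g\|_{H^1},\qquad
\zeta:=\frac{h^2}{\sqrt{n\eps^{d+2}}}.
\end{equation}
Iterating it proves part (b) of the next result, from which
Theorem~\ref{thm:est} follows by Markov's inequality.

\begin{proposition}\label{prop:bias}
\textup{(a)} For $f\in H^1(\X)$, $\beta(f)\le Ch\|f\|_{H^1}$.
\textup{(b)} For $s\ge2$, $p\in C^{s-1}(\X)$ and $f\in H_0^s(\X)$,
$\beta(f)\le C(h^s+\zeta)\|f\|_{H^s}$.
\end{proposition}

\section{Manifold Adaptivity}\label{sec:manifold}

On a manifold both theorems hold in the intrinsic dimension, with no upper limit
on $s$.

\begin{theorem}\label{thm:man}
Under Model~\ref{mod:man}, Theorems~\ref{thm:est} and~\ref{thm:test} hold with $d$
replaced by $m$ throughout, including in \ref{P1}, \ref{P2}, $\Rate$ and $\kappa$,
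and with $H_0^s(\X;M)$ replaced by $H^s(\X;M)$.
\end{theorem}

The only new step is a change of variables, familiar from the Morse lemma, that
turns the intersection of $\X$ with a small Euclidean ball into an exact ball of
$\R^m$. The symmetry $z\mapsto-z$, on which Proposition~\ref{prop:reg} rests, is
then available again.

\section{Discussion}\label{sec:disc}

The optimality of PCR-LE needs only two properties of the population operator: it
is close to the graph Laplacian in mean square, and it costs two derivatives
uniformly in $\eps$. We leave two questions open.
\begin{itemize}
\item \emph{Sampling error.} Appendix~\ref{app:ex} shows that some term like
$\zeta$ must appear in Proposition~\ref{prop:bias}(b). We do not claim that $\zeta$
has the best order. Its best order would determine how large $M$ can be.
\item \emph{Boundary conditions.} Like GBT, we assume zero trace for estimation
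when $s\ge2$. This assumption enters only through Proposition~\ref{prop:bdry}, and
it would be interesting to know whether Neumann-type conditions suffice.
\end{itemize}

\appendix

\section{Lower bound on graph eigenvalues}\label{app:eig}

\paragraph{Proof of Proposition~\ref{prop:eig}.}
The domain $\X$ is a union of finitely many, say $A$, bi-Lipschitz images of
$(0,1)^d$, which we call patches. Indeed, near a boundary point we can use the image
of a small box under $(x',t)\mapsto(x',\gamma(x')+t)$, $t>0$. Finitely many such
sets cover all points of $\X$ near $\partial\X$, and the rest of $\X$ is covered by
finitely many cubes.

Split $(0,1)^d$ into $J^d$ equal subcubes, where $J=\lceil C_1/\eps\rceil$, and
call their images in a patch \emph{cells}. Write $S\sim S'$ for cells of one patch
whose subcubes share a face. We take $C_1$ so large that points in equal or
adjacent cells are within distance $\eps/2$, and so are joined with weight at least
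$\eta(1/2)$. Each cell has probability between $c\eps^d$ and $C\eps^d$.

Let $\G$ be the event that the number $n_S$ of design points in each cell $S$ is
between half and twice its mean. By Chernoff's bound, a binomial variable of mean
$\mu$ fails to satisfy this with probability at most $2e^{-\mu/8}$. There are at
most $C\eps^{-d}\le Cn$ cells, so $\Pbb(\G^c)\le Cn\exp(-cn\eps^d)$.

Assume $\G$, and fix a patch. For $u\in\R^n$, let $\bar u_S$ be the average of $u$
over the design points in $S$. Jensen's inequality gives
\[
\sum_{X_i\in S}(u_i-\bar u_S)^2\le\frac1{n_S}\sum_{X_i,X_j\in S}(u_i-u_j)^2,\qquad
(\bar u_S-\bar u_{S'})^2\le\frac1{n_Sn_{S'}}\sum_{X_i\in S,\,X_j\in S'}(u_i-u_j)^2 .
\]
Summing over the cells of the patch,
\begin{equation}\label{eq:cells}
\sum_S\sum_{X_i\in S}(u_i-\bar u_S)^2+n\eps^d\sum_{S\sim S'}(\bar u_S-\bar u_{S'})^2
\le\frac C{n\eps^d}\sum_{i,j}W_{ij}(u_i-u_j)^2
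\le Cn\eps^2\dotp{L_nu}{u}_n .
\end{equation}
The cells form a product of $d$ paths with $J$ vertices each. The Laplacian of this
grid has eigenvalues
\[
\sum_{j=1}^d4\sin^2\Bigl(\frac{\pi k_j}{2J}\Bigr)\ge\frac{4\max_jk_j^2}{J^2},
\qquad k\in\{0,\ldots,J-1\}^d .
\]
Let $\ell=\lfloor(K/A)^{1/d}\rfloor\ge1$. Require $(\bar u_S)_S$ to be orthogonal
to the grid eigenvectors with $\max_jk_j<\ell$, which imposes at most $\ell^d$
linear conditions on $u$. Then
$\sum_S\bar u_S^2\le(J/2\ell)^2\sum_{S\sim S'}(\bar u_S-\bar u_{S'})^2$, and
\eqref{eq:cells} yields
\[
\sum_{X_i\in\text{patch}}u_i^2
=\sum_S\sum_{X_i\in S}(u_i-\bar u_S)^2+\sum_Sn_S\bar u_S^2
\le Cn\bigl(\eps^2+\ell^{-2}\bigr)\dotp{L_nu}{u}_n .
\]
Add these inequalities over the patches. We find that
$\|u\|_n^2\le Ch^2\dotp{L_nu}{u}_n$ on a subspace of codimension at most
$A\ell^d\le K$. The Courant--Fischer theorem gives $\lambda_{K+1}\ge ch^{-2}$.
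\qed

\section{Estimates for the non-local Laplacian}\label{app:nonlocal}

For $z\in\R^d$ let $D_zg(x)=\{g(x+\eps z)-g(x)\}/\eps$. Since
$D_zg=\int_0^1z\cdot\nabla g(\cdot+t\eps z)\,dt$,
\begin{equation}\label{eq:diff}
\|D_zg\|_{H^{r-1}(\R^d)}\le C\|z\|\,\|g\|_{H^r(\R^d)},\qquad 1\le r\le s .
\end{equation}
Functions in $\F_r$ or $H_0^s(\X)$ are extended to $\R^d$ by zero, which preserves
their Sobolev norms.

\paragraph{Proof of Proposition~\ref{prop:var}.}
Let $\En(g)=\eps^{-d-2}\,\E[W_{12}(g(X_1)-g(X_2))^2]$. Because $\X$ is a Lipschitz
domain, $g$ has an extension $\bar g$ with
$\|\bar g\|_{H^1(\R^d)}\le C\|g\|_{H^1(\X)}$ \citep[Chapter~5]{adams}. By
\eqref{eq:diff},
\begin{equation}\label{eq:energy}
\En(g)\le p_{\max}^2\int\|D_z\bar g\|_{L^2(\R^d)}^2\,\eta(\|z\|)\,dz\le C\|g\|_{H^1}^2 .
\end{equation}
The first claim follows, since $\E\dotp{L_ng}{g}_n\le\En(g)/2$. For the second,
write $(L_ng)_i=n^{-1}\sum_{j\ne i}\xi_{ij}$ with
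$\xi_{ij}=\eps^{-d-2}W_{ij}(g(X_i)-g(X_j))$. Given $X_i$, these $n-1$ summands are
independent with mean $L_Pg(X_i)$. Hence
\[
\E\bigl\|L_ng-\tfrac{n-1}nL_Pg\bigr\|_n^2\le\frac{\E\xi_{12}^2}{n}
\le\frac{\eta(0)\,\En(g)}{n\eps^{d+2}},
\]
and \eqref{eq:energy} applies again. \qed

\paragraph{Proof of Proposition~\ref{prop:reg}.}
Applying $L_P$ enlarges a support by at most $\eps$. Thus $L_Pg$ vanishes outside a
compact subset of $\X_{(r-1)\eps}$, and it suffices to estimate it on $\X_\eps$.
There, substituting $y=x+\eps z$ and $p(y)=p(x)+\eps D_zp(x)$ gives
\begin{equation}\label{eq:identity}
L_Pg=-\frac1\eps\int D_zg\,(p+\eps D_zp)\,\eta(\|z\|)\,dz
=\int\Bigl(\frac p2\,D_zD_{-z}g-D_zp\,D_zg\Bigr)\eta(\|z\|)\,dz .
\end{equation}
The second equality uses the symmetry $z\mapsto-z$ and the identity
$D_zg+D_{-z}g=-\eps D_zD_{-z}g$. For $\|z\|\le1$, the derivatives of $p$ and $D_zp$
up to order $r-2$ are bounded on $\X_\eps$ by a constant, because $p\in C^{s-1}$.
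By \eqref{eq:diff}, the $H^{r-2}$ norms of $D_zD_{-z}g$ and $D_zg$ are at most
$C\|g\|_{H^r}$. The product rule and Minkowski's inequality finish the proof. \qed

\paragraph{Proof of Proposition~\ref{prop:bdry}.}
We may assume that $\eps$ is below a small constant, since otherwise $g=0$ works.
By a fixed smooth partition of unity, it is enough to treat $f$ supported in one of
finitely many small closed balls. If the ball lies inside $\X$, take $g=f$.
Otherwise we may suppose that $\X$ coincides with $\{x_d>\gamma(x')\}$ on the
concentric ball of twice the radius. For small $t>0$, translation by $te_d$ then
carries the support of $f$ into $\X$, to distance at least
$t/(1+\mathrm{Lip}\,\gamma)$ from $\partial\X$. Let $\tau$ be this translation with
$t=(s+1)(1+\mathrm{Lip}\,\gamma)\eps$, and set
\[
g=f-(I-\tau)^sf=\sum_{j=1}^s(-1)^{j+1}\binom sj\tau^jf .
\]
Every term of the sum has been translated at least once, so $g\in\F_s$, and
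$\|g\|_{H^s}\le2^s\|f\|_{H^s}$. Finally $I-\tau=-\eps D_z$ with $z=-(t/\eps)e_d$.
Applying \eqref{eq:diff} $s$ times gives $\|f-g\|_{L^2}\le C\eps^s\|f\|_{H^s}$. \qed

\section{Proof of the estimation theorem}\label{app:est}

\paragraph{Proof of Proposition~\ref{prop:bias}.}
If $K<A$, then $h\ge c$, and both claims follow from $\beta(f)\le C\|f\|_{L^2}$. Let
$K\ge A$. The projection $\Pi$ commutes with $L_n$, and $L_n\succeq\lambda_{K+1}I$
on its range. This gives \eqref{eq:key}, hence \eqref{eq:rec}, and it also gives
$\|\Pi f\|_n^2\le\dotp{L_nf}{f}_n/\lambda_{K+1}$. Part (a) follows from the last
inequality and Propositions~\ref{prop:eig} and~\ref{prop:var}.

For part (b), we show by induction on $r=0,\ldots,s$ that
\[
\beta(g)\le C(h^r+\zeta)\|g\|_{H^r}\qquad\text{for all }g\in\F_r .
\]
The case $r=0$ is $\beta(g)\le C\|g\|_{L^2}$, and the case $r=1$ is part (a). For
$r\ge2$, combine \eqref{eq:rec}, the induction hypothesis for $L_Pg\in\F_{r-2}$, and
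Proposition~\ref{prop:reg}. Since $h\le1$,
\[
\beta(g)\le Ch^2(h^{r-2}+\zeta)\|L_Pg\|_{H^{r-2}}+C\zeta\|g\|_{H^1}
\le C(h^r+\zeta)\|g\|_{H^r}.
\]
Given $f\in H_0^s(\X)$, take $g$ from Proposition~\ref{prop:bdry}. As $\eps\le h$,
\[
\beta(f)\le\beta(g)+C\|f-g\|_{L^2}\le C(h^s+\zeta)\|f\|_{H^s}. \tag*{\qed}
\]

\paragraph{Proof of Theorem~\ref{thm:est}.}
Condition \eqref{eq:radius} gives $h=K^{-1/d}$ and $K\le n/\log n<n$. Since
$n\Rate=(M^2n)^{d/(2s+d)}$, it follows that $\Rate<1$ and
$n\Rate/2\le K\le n\Rate\vee1$. In particular $M^2h^{2s}\le C\Rate$. For $s\ge2$,
\[
\zeta^2=\frac{h^{2s}(\eps/h)^{2s-4}}{n\eps^{2(s-1)+d}}\le(\kappa-1)h^{2s}.
\]
So, for every $s\ge1$, Proposition~\ref{prop:bias} gives
$\beta(f_0)^2\le C\kappa M^2h^{2s}\le C\kappa\Rate$. By orthogonality,
\[
\|\wh f-f_0\|_n^2=\|\Pi f_0\|_n^2+\|(I-\Pi)w\|_n^2 .
\]
By Markov's inequality, the first term is at most $C\kappa\Rate/\delta$ outside an
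event of probability $\delta+\Pbb(\G^c)$. Given the design, the second term is
distributed as $\chi_K^2/n$. The bound
$\Pbb(\chi_K^2\ge K+2\sqrt{Kt}+2t)\le e^{-t}$ of \citet{laurent}, with $t=K$, shows
that it is at most $5K/n\le5(\Rate\vee n^{-1})$ outside an event of probability
$e^{-K}$. \qed

\section{Proofs of the extensions}

\subsection{Testing}

We use two interpolation inequalities \citep[Chapter~5]{adams}. For $f\in H^s(\X)$
and $d<4s$,
\begin{equation}\label{eq:GN}
\|f\|_{H^1}\le C\|f\|_{L^2}^{1-1/s}\|f\|_{H^s}^{1/s},\qquad
\|f\|_{L^4}\le C\|f\|_{L^2}^{1-d/(4s)}\|f\|_{H^s}^{d/(4s)} .
\end{equation}

\paragraph{Proof of Theorem~\ref{thm:test}.}
Given the design, $n\|\wh f\|_n^2$ is a noncentral $\chi^2_K$ variable with
noncentrality $\mu=n(\|f_0\|_n^2-\|\Pi f_0\|_n^2)$. Its mean is $K+\mu$ and its
variance is $2K+4\mu$. When $f_0=0$, Chebyshev's inequality gives level $a$.

Put $F=\|f_0\|_P^2$. As before, $h=K^{-1/d}$ and $K\le n/\log n$. By the choice of
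$K$, condition \eqref{eq:test} implies
\[
F\ge B\bigl(M^2h^{2s}+\sqrt K/n\bigr),\qquad B=C_2(a^{-1/2}+b^{-s}),
\]
where $C_2\ge1$ can be made as large as we wish by enlarging the constant in
\eqref{eq:test}. Proposition~\ref{prop:bias}(a) and \eqref{eq:GN} give
\begin{gather*}
\beta(f_0)^2\le CF\,(M^2h^{2s}/F)^{1/s}\le CB^{-1/s}F,\\
\mathrm{Var}\bigl(\|f_0\|_n^2\bigr)\le\frac{\E f_0(X_1)^4}{n}
\le\frac{CF^2}{n}\Bigl(\frac{M^2}{F}\Bigr)^{d/(2s)}\le\frac{CF^2K}{n}
\le\frac{CF^2}{\log n}.
\end{gather*}
By the inequalities of Markov and Chebyshev, $\|\Pi f_0\|_n^2\le F/4$ and
$\|f_0\|_n^2\ge F/2$ outside an event of probability
$CB^{-1/s}+C/\log n+\Pbb(\G^c)$. This is at most $b/2$ once $C_0$, $C_2$ and $n$
are large. Outside that event, $\mu\ge nF/4\ge B\sqrt K/4\ge2\sqrt{2K/a}$. The
conditional probability that $\varphi=0$ is then at most
\[
\frac{2K+4\mu}{(\mu/2)^2}\le\frac{128}{B^2}+\frac{64}{B}\le\frac b2 . \tag*{\qed}
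\]

Under the hypotheses of Theorem~\ref{thm:est} on $f_0$ and $p$, we may instead use
$\beta(f_0)^2\le C\kappa M^2h^{2s}\le C\kappa F/B$. Then
$B=C_2(a^{-1/2}+\kappa/b)$ suffices, as claimed after Theorem~\ref{thm:test}.

\subsection{Manifolds}

\paragraph{Proof of Theorem~\ref{thm:man}.}
The manifold is a finite union of bi-Lipschitz images of $(0,1)^m$, so
Appendix~\ref{app:eig} applies with $m$ in place of $d$. The inequalities
\eqref{eq:GN} transfer to $\X$ by a partition of unity. In the induction we take
$\F_r=H^r(\X)$, so that Proposition~\ref{prop:bdry} is not needed.
Proposition~\ref{prop:bias} is trivial when $\eps$ exceeds a constant. It therefore
remains to prove, for $\eps\le\eps_0$, that
\begin{equation}\label{eq:man}
\En(g)\le C\|g\|_{H^1}^2,\qquad
\|L_Pg\|_{H^{r-2}}\le C\|g\|_{H^r}\quad(2\le r\le s),
\end{equation}
where only the second bound may use $p\in C^{s-1}$.

By density and a partition of unity, we may assume that $g$ is smooth and supported
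in $\phi(V)$. Here $V\Subset V'$ are balls in $\R^m$, and $\phi$ is a smooth
parametrization of part of $\X$, defined near $\overline{V'}$. We write $g$ also
for $g\circ\phi$. For small $\eps$, the points of $\X$ within distance $\eps$ of
$\phi(V)$ lie in a compact subset of $\phi(V')$.

For $x$ near $\overline{V'}$ and small $y$, we have $\phi(x+y)-\phi(x)=Q(x,y)y$,
where $Q(x,y)=\int_0^1D\phi(x+ty)\,dt$ has rank $m$. The vector
$v=(Q^\top Q)^{1/2}y$ is smooth in $(x,y)$, has invertible $y$-derivative at $y=0$,
and satisfies $\|v\|=\|\phi(x+y)-\phi(x)\|$. By the inverse function theorem and
compactness, we can solve smoothly for $y=y(x,v)$ when $\|v\|\le\eps_0$, with
$y(x,0)=0$. Since $\X$ is embedded, after decreasing $\eps_0$ the map
$v\mapsto\phi(x+y(x,v))$ takes $\{\|v\|\le\eps\}$ bijectively onto the points of
$\X$ within distance $\eps$ of $\phi(x)$. Let $q(x,v)$ be the density of $P$ in the
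variable $v$. It equals $p(\phi(x+y(x,v)))$ times a smooth Jacobian. It is thus
bounded, and is $C^{s-1}$ in $(x,v)$ when $p$ is $C^{s-1}$.

For $\|z\|\le1$ and $|t|\le\eps_0$, put $g_t(x)=g(x+y(x,tz))$ and $q_t(x)=q(x,tz)$.
The substitution $z\mapsto-z$ exchanges $g_\eps$ and $g_{-\eps}$, and fixes $g_0$
and $q_0$. So on $V'$ we have the analogue of \eqref{eq:identity},
\[
L_Pg=\int\frac{g_0-g_\eps}{\eps^2}\,q_\eps\,\eta(\|z\|)\,dz
=\int\Bigl(q_0\,\frac{2g_0-g_\eps-g_{-\eps}}{2\eps^2}
-\frac{q_\eps-q_0}\eps\cdot\frac{g_\eps-g_0}\eps\Bigr)\eta(\|z\|)\,dz .
\]
For small $\eps_0$, the maps $x\mapsto x+y(x,tz)$ are $C^1$-close to the identity on
$V'$, and their derivatives of each order in $(x,t)$ are uniformly bounded. The
chain rule and a change of variables give
\[
\|\partial_t^jg_t\|_{H^{r-j}(V')}\le C\|g\|_{H^r},\qquad j\in\{1,2\},\quad j\le r\le s .
\]
The three quotients in the formula for $L_Pg$ are averages over $t$ of
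$-\frac12\partial_t^2g_t$, $\partial_tq_t$ and $\partial_tg_t$, respectively. The
$x$-derivatives of $q_0$ and $\partial_tq_t$ up to order $s-2$ are bounded, so the
second bound in \eqref{eq:man} follows. The first follows from
$\En(g)\le C\int\|(g_\eps-g_0)/\eps\|_{L^2(V')}^2\,\eta(\|z\|)\,dz$. \qed

\section{Two examples concerning the statement of Theorem~\ref{thm:est}}\label{app:ex}

These examples are not used in any proof. Both rely on
$\|\wh f-f_0\|_n\ge\|\Pi f_0\|_n$, and in both $e_i$ is the $i$th standard basis
vector of $\R^n$.

\paragraph{The factor $\kappa$ cannot be deleted.}
Let $d=1$, $s=2$, $\eta=\frac12{\bf 1}_{[0,1]}$, and let $P$ be uniform on $(0,1)$.
Take $M^2=n^{11/4}$ and $\eps=n^{-7/8}$, so that $K=\lfloor n^{3/4}\rfloor$ and
$\Rate=n^{-1/4}$. For large $n$ these satisfy \ref{P1}, and also the conditions of
GBT, whatever the constants there. Let $f_0=M\psi$, where $\psi\in C_c^\infty(0,1)$
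has unit $H^2$ norm and a constant nonzero slope on $[1/3,2/3]$.

Place $\lfloor n/9\rfloor$ consecutive intervals of length $3/n$ in $[1/3,2/3]$.
Call one of them \emph{good} if its first and last thirds each contain exactly one
design point, say $X_i$ and $X_j$, and its translates by $\pm\eps$ contain none.
This has probability tending to $e^{-8}$. The number of good intervals is at most
$n$, so with probability at least $c$ it is at least $cn$. For a good interval,
columns $i$ and $j$ of $W$ agree. Hence $e_i-e_j$ is an eigenvector of $L_n$, with
eigenvalue $\sum_kW_{ik}/(n\eps^3)$.

With probability tending to one, every subinterval of $(0,1)$ of length $\eps$
contains between $n\eps/2$ and $2n\eps$ design points. The eigenvalue above is then
at least $c\eps^{-2}$. Moreover, if $u$ takes constant values $a_1,\ldots,a_K$ on the
$K$ equal subintervals of $(0,1)$, then
$\dotp{L_nu}{u}_n\le C\eps^{-1}\sum_ka_k^2\le CK\eps^{-1}\|u\|_n^2$. Therefore
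$\lambda_K\le CK/\eps=o(\eps^{-2})$, and the mutually orthogonal vectors $e_i-e_j$
all lie in the range of $\Pi$. With probability bounded away from zero,
\[
\|\Pi f_0\|_n^2\ge\frac1{2n}\sum_{\text{good}}\bigl(f_0(X_i)-f_0(X_j)\bigr)^2
\ge\frac{cM^2}{n^2}=cn^{3/4}=cn\Rate .
\]

\paragraph{The factor $1/\delta$ must stay outside the truncation.}
Let $d=3$, $s=1$, $M=1$, let $P$ be uniform on $(0,1)^3$, and let $\eps$ be a fixed
small multiple of $K^{-1/3}$. Suppose \eqref{eq:est} held with
$(\Rate/\delta)\wedge1$. Letting $\delta\to0$, the probability that
$\|\Pi f_0\|_n^2>C$ would be smaller than any power of $n$, uniformly over
$H^1(\X;1)$.

Put $\rho=n^{-2}$ and $f_x=c_1n\,\psi((\cdot-x)/\rho)$, where $\psi$ is smooth,
equals one on the unit ball, and vanishes outside the ball of radius two. For a
small constant $c_1$, every $f_x$ belongs to $H^1(\X;1)$. With probability tending
to one, the design points are more than $3\rho$ apart. Since
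$\sum_i\|\Pi e_i\|_2^2=n-K\ge n/2$, some $i$ has $\|\Pi e_i\|_2^2\ge1/2$. For all
$x$ within distance $\rho$ of this $X_i$, the vector of values of $f_x$ is
$c_1ne_i$, so $\|\Pi f_x\|_n^2\ge c_1^2n/2$. Integrating over $x\in(-1,2)^3$ and
using Fubini's theorem, we find a nonrandom $x$ for which this last inequality has
probability at least $c\rho^3=cn^{-6}$. This is a contradiction.

\end{document}
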